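\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Lagrangian structure of reduced dynamics]{On the Lagrangian Structure of Reduced Dynamics on the Cylinder: A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper revisits the inverse Lagrangian problem for the equation $\ddot s=\Psi_1(s)+\Psi_2(s)\dot s^2$, which governs a mechanical system with underactuation degree one moving under a regular virtual holonomic constraint. Mohammadi, Maggiore and Consolini gave criteria for the existence of nondegenerate and of singular Lagrangians on the phase cylinder. We prove the first criterion in a few lines, by following fast solutions once around the cylinder. The second criterion is sufficient but, as stated, not necessary: $\ddot s=1+\dot s^2$ is a counterexample. We give the exact criterion, and we show that the published one becomes correct under a growth condition on the Lagrangian.
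\end{abstract}

\maketitle

\section*{Introduction}

A virtual holonomic constraint (VHC) confines the configuration of a mechanical system to a submanifold by means of feedback. Such constraints serve to design gaits for walking robots~\cite{WGK} and to plan periodic motions of underactuated machines~\cite{SPC}. Since the feedback forces may do work, the constrained motion need not inherit a Lagrangian from the unconstrained system. Mohammadi, Maggiore and Consolini~\cite{MMC} asked when it nevertheless has one. In their setting the motion obeys
\[
\ddot s=\Psi_1(s)+\Psi_2(s)\dot s^2,
\]
with $s$ on a line or on a circle. Their answer comes in three parts, and it is phrased in terms of a virtual mass $M$ and a virtual potential $V$.

\medskip
{\em Contributions of this paper.} Theorems~\ref{thm:1} and~\ref{thm:2} are the first two parts of that answer, with no change in hypotheses or conclusions. The substantial claim is that a nondegenerate Lagrangian on the cylinder forces $M$ and $V$ to be periodic, and our proof of it rests on one observation. The energy of such a Lagrangian is conserved and increases with speed, so a fast solution must complete each turn at the speed with which it began. The return map is affine in $\dot s^2$, and it is the identity exactly when $M$ and $V$ are periodic. There is no need to describe all first integrals, as is done in~\cite{MMC} by the method of characteristics.

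The third part, \cite[Theorem~3.7]{MMC}, asserts that the system is singular Euler-Lagrange if and only if $M$ is periodic and $V$ is not. We prove the ``if'' statement, together with its explicit Lagrangian. {\em The ``only if'' statement is false}, as the example of Section~\ref{sec:example} shows. Theorem~\ref{thm:3} replaces it with an exact criterion, and Corollary~\ref{cor} recovers the published equivalence under a growth condition. All proofs use only elementary calculus, and no result of~\cite{MMC} is assumed.

\medskip
{\em Related work.} Local existence of a Lagrangian for a scalar second-order equation goes back to Darboux~\cite{Dar}. That periodicity of $M$ and $V$ yields a mechanical structure was shown in~\cite{MC,JMC}. Consolini, Costalunga and Maggiore~\cite{CCM} later derived the periodicity criterion from the metrizability of an affine connection. Their Lagrangians are kinetic minus potential energy by definition, so their argument does not cover general nondegenerate Lagrangians or singular ones. We know of no other proof in the generality of~\cite{MMC}, and of no earlier correction of its third part.

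Several of our ingredients are borrowed. Return maps that are affine in a squared velocity appear in the work of Westervelt, Grizzle and Koditschek~\cite{WGK}. Consolini and Maggiore~\cite{CM} used the underlying linear equation to find limit cycles, and Case~4 in the proof of Theorem~\ref{thm:3} adapts their contraction argument. The recovery of a Lagrangian from a first integral is due to Kobussen, Leubner and L\'opez~\cite{Kob,Leu,Lop}; see also~\cite{Gon}. The idea of examining the energy of an unknown Lagrangian, the identities~\eqref{eq:shift}, and the Lagrangian~\eqref{eq:fresnel} come from~\cite{MMC}.

\medskip
{\em Notation.} We write $[\R]_T$ for the reals modulo $T>0$. Functions on the cylinder $[\R]_T\times\R$ are identified with functions of $(x,v)\in\R^2$ that have period $T$ in $x$, and these are simply called {\em periodic}. The same convention applies to functions on $[\R]_T$. The subscripts $x$ and $v$ denote partial derivatives. Results of~\cite{MMC} are numbered as in the arXiv version.

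\section{Introductory example}\label{sec:example}

The following is a variant of the particle example in~\cite{MMC}. A unit mass in the plane obeys
\[
\ddot q=\gamma q+B(q)\tau,\qquad B(q)=[\,q_1+q_2\ \ \ q_2-q_1\,]^\top,
\]
where $\gamma$ is a constant and $\tau$ is the control. The vector $B$ is transverse to the unit circle, so feedback can keep the particle on it. With $q=[\cos s\ \ \sin s]^\top$, the radial and tangential equations are $-\dot s^2=\gamma+\tau$ and $\ddot s=-\tau$. Hence
\begin{equation}\label{eq:particle}
\ddot s=\gamma+\dot s^2,\qquad s\in[\R]_{2\pi}.
\end{equation}
Take $\gamma=1$, put $\phi(x,v)=x-\frac12\log(1+v^2)$, and define
\begin{equation}\label{eq:counter}
L(x,v)=-v\int_0^v\frac{\cos\phi(x,w)}{1+w^2}\,dw-\sin\phi(x,v).
\end{equation}
This function is real analytic and $2\pi$-periodic in $x$. Differentiation gives
\[
L_v=-\int_0^v\frac{\cos\phi(x,w)}{1+w^2}\,dw,\qquad
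L_{vv}=-\frac{\cos\phi}{1+v^2},\qquad vL_{vx}-L_x=\cos\phi.
\]
The Euler-Lagrange equation of $L$ is therefore
\[
-\frac{\cos\phi(s,\dot s)}{1+\dot s^2}\,\big(\ddot s-1-\dot s^2\big)=0,
\]
and every solution of~\eqref{eq:particle} satisfies it. Yet the virtual mass of~\eqref{eq:particle}, defined in the next section, is $e^{-2x}$, which is not periodic. We will see in Section~\ref{sec:examples} that the sign of $\gamma$ decides whether such a Lagrangian exists.

\section{Preliminaries on Reduced Dynamics}\label{sec:prelim}

When a mechanical system with $n$ degrees of freedom and $n-1$ controls is held on a curve by a regular VHC, a parameter $s$ along the curve satisfies (see~\cite{MC})
\begin{equation}\label{eq:sys}
\ddot s=\Psi_1(s)+\Psi_2(s)\dot s^2,\qquad (s,\dot s)\in\Theta\times\R,
\end{equation}
where $\Theta=\R$ or $\Theta=[\R]_T$. In what follows, $\Psi_1$ and $\Psi_2$ are arbitrary smooth functions on $\Theta$. The vector field of~\eqref{eq:sys} is
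\[
X=v\,\partial_x+\big(\Psi_1(x)+\Psi_2(x)v^2\big)\partial_v,
\]
and a {\bf first integral} is a smooth function $H$ on $\R^2$ with $XH=0$. The {\bf virtual mass} and {\bf virtual potential} are the functions on $\R$ given by
\[
M(x)=\exp\Big(-2\int_0^x\Psi_2(y)\,dy\Big),\qquad V(x)=-\int_0^x\Psi_1(y)M(y)\,dy.
\]
Since $M'=-2\Psi_2M$ and $V'=-\Psi_1M$, the function
\[
E(x,v)=\tfrac12M(x)v^2+V(x)
\]
is a first integral. When $\Theta=[\R]_T$, we set
\[
\kappa=\int_0^T\Psi_2(y)\,dy,\qquad m=M(T)=e^{-2\kappa},\qquad c=V(T).
\]
Then
\begin{equation}\label{eq:shift}
M(x+T)=mM(x),\quad V(x+T)=mV(x)+c,\quad E(x+T,v)=mE(x,v)+c.
\end{equation}
The first identity follows from the periodicity of $\Psi_2$. The two sides of the second have the same derivative and agree at $x=0$. The third combines the other two. Thus $M$ is periodic if and only if $m=1$, and in that case $V$ is periodic if and only if $c=0$.

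\section{Main Results}\label{sec:main}

We first recall the structures introduced in~\cite[Definition~3.1]{MMC}.

\begin{definition}\label{def}
A smooth function $L:\Theta\times\R\to\R$ is a {\bf Lagrangian} of~\eqref{eq:sys} if $\frac{d}{dt}L_v-L_x=0$ along every solution. It is {\bf nontrivial} if $L_{vv}\not\equiv0$. The system is
\begin{enumerate}[(a)]
\item {\bf Euler-Lagrange (EL)} if it has a Lagrangian with $L_{vv}>0$ everywhere;
\item {\bf mechanical} if it has a Lagrangian $\frac12\mu(x)v^2-U(x)$ with $\mu>0$;
\item {\bf singular Euler-Lagrange (SEL)} if it has a nontrivial Lagrangian, and $L_{vv}$ has a zero for every nontrivial Lagrangian $L$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:def}
If $L_{vv}$ has no zeros, then $L$ or $-L$ makes the system EL. So a system is SEL exactly when it has a nontrivial Lagrangian and is not EL. Nontriviality in the existence clause of (c) is how the notion is used in~\cite[Remark~3.2 and Proposition~5.3]{MMC}. Without it, $L=0$ would make every non-EL system SEL.
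\end{remark}

The {\bf inverse Lagrangian problem (ILP)} is to decide from $\Psi_1$ and $\Psi_2$ which of these properties holds.

\begin{theorem}[{\bf ILP, Part 1}]\label{thm:1}
For $\Theta=\R$, system~\eqref{eq:sys} is always mechanical, with Lagrangian $\frac12Mv^2-V$.
\end{theorem}

\begin{proof}
The Euler-Lagrange expression of this function is $M\ddot s+\frac12M'\dot s^2+V'=M(\ddot s-\Psi_1-\Psi_2\dot s^2)$.
\end{proof}

\begin{theorem}[{\bf ILP, Part 2}]\label{thm:2}
For $\Theta=[\R]_T$, the following are equivalent:
\begin{enumerate}[(i)]
\item \eqref{eq:sys} is EL;
\item \eqref{eq:sys} is mechanical;
\item $M$ and $V$ are periodic.
\end{enumerate}
When they hold, $\frac12Mv^2-V$ is a Lagrangian on the cylinder.
\end{theorem}

\begin{theorem}[{\bf ILP, Part 3}]\label{thm:3}
For $\Theta=[\R]_T$, system~\eqref{eq:sys} is SEL if and only if one of the following holds:
\begin{enumerate}[(a)]
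\item $M$ is periodic and $V$ is not;
\item $\kappa\Psi_1(s)>0$ for some $s$.
\end{enumerate}
In case (a), with $f_0=1/V(T)$ and $\zeta=\sqrt{2f_0M(x)}$, a nontrivial Lagrangian on the cylinder is
\begin{equation}\label{eq:fresnel}
L=-\sin(2\pi f_0E)+\pi\zeta v\big[\cos(2\pi f_0V)\,\mathbf C(\zeta v)-\sin(2\pi f_0V)\,\mathbf S(\zeta v)\big].
\end{equation}
Here $\mathbf C(z)=\int_0^z\cos(\pi t^2/2)\,dt$ and $\mathbf S(z)=\int_0^z\sin(\pi t^2/2)\,dt$ are regarded as entire functions, and $L$ is real for either sign of $f_0$.
\end{theorem}

\begin{remark}\label{rem:false}
Alternative (b) is missing from~\cite[Theorem~3.7]{MMC}. The equation $\ddot s=1+\dot s^2$ has the nontrivial Lagrangian~\eqref{eq:counter} and is not EL by Theorem~\ref{thm:2}. It is therefore SEL, although its virtual mass is not periodic. Moreover, (b) survives small uniform perturbations of $\Psi_1$ and $\Psi_2$, so the SEL property is not exceptional, contrary to~\cite[Remark~3.9]{MMC}. The description of SEL trajectories in~\cite[Proposition~6.5]{MMC} relies on the periodicity of $M$, and should be read under hypothesis (a).
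\end{remark}

One extra requirement on the Lagrangian restores the published equivalence.

\begin{corollary}\label{cor}
For $\Theta=[\R]_T$, the following are equivalent:
\begin{enumerate}[(i)]
\item \eqref{eq:sys} is SEL, and it has a Lagrangian for which $\max_x|L_{vv}(x,v)|$ does not tend to zero as $|v|\to\infty$;
\item $M$ is periodic and $V$ is not.
\end{enumerate}
\end{corollary}

{\sc Outline of the proofs.}
\begin{enumerate}[Step 1]
\item Lemma~\ref{lem:energy} turns questions about Lagrangians into questions about first integrals.
\item Lemma~\ref{lem:arc} compares the values of a first integral before and after a turn around the cylinder.
\item One turn proves Theorem~\ref{thm:2}. Repeated turns prove necessity in Theorem~\ref{thm:3}, and explicit first integrals prove sufficiency.
\end{enumerate}

\section{Reduction of ILP to First Integrals}\label{sec:reduction}

The {\bf energy} of a smooth function $L(x,v)$ is $H=vL_v-L$. It is periodic if $L$ is, and differentiation gives
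\begin{equation}\label{eq:energy}
XH=v\,(XL_v-L_x),\qquad H_v=vL_{vv}.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $\Theta=[\R]_T$.
\begin{enumerate}[(i)]
\item A smooth periodic function $L$ is a Lagrangian if and only if its energy $H$ is a first integral. In that case $L$ is nontrivial if and only if $H$ is nonconstant.
\item Every smooth periodic function $H$ that is even in $v$ is the energy of the smooth periodic function
\begin{equation}\label{eq:LfromH}
L(x,v)=v\int_0^v\frac{H_v(x,w)}{w}\,dw-H(x,v).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A solution passes through every point, so $L$ is a Lagrangian if and only if $XL_v-L_x\equiv0$. By~\eqref{eq:energy} and continuity, this is equivalent to $XH\equiv0$. Likewise, $L_{vv}\equiv0$ is equivalent to $H_v\equiv0$. For a first integral, $H_v\equiv0$ gives $vH_x\equiv0$, so $H$ is constant.

(ii) Since $H_v(x,0)=0$, the integrand equals $\int_0^1H_{vv}(x,tw)\,dt$, which is smooth and periodic. Differentiating~\eqref{eq:LfromH} gives $L_v=\int_0^v w^{-1}H_v(x,w)\,dw$, whence $vL_v-L=H$.
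\end{proof}

\begin{lemma}\label{lem:arc}
Suppose $V<h$ on an interval $I$, and put $u_h=\sqrt{2(h-V)/M}$ on $I$. Then every first integral $H$ is constant on the graph of $u_h$ and on the graph of $-u_h$.
\end{lemma}

\begin{proof}
Let $u=\pm u_h$. Differentiating $\frac12Mu^2+V=h$ gives $uu'=\Psi_1+\Psi_2u^2$. Hence $u\frac{d}{dx}H(x,u(x))=XH=0$, and $u$ has no zeros.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The computation in Theorem~\ref{thm:1} gives (iii)$\Rightarrow$(ii) and the last assertion, and (ii)$\Rightarrow$(i) is immediate.

Assume (i), and let $H$ be the energy of a Lagrangian with $L_{vv}>0$. For every $h>\max_{[0,T]}V$, Lemma~\ref{lem:arc} and the periodicity of $H$ give
\[
H\big(0,u_h(0)\big)=H\big(T,u_h(T)\big)=H\big(0,u_h(T)\big).
\]
Since $H_v=vL_{vv}>0$ for $v>0$, it follows that $u_h(0)=u_h(T)$, that is, $h=(h-c)/m$. This holds for all large $h$, so $m=1$ and $c=0$, which is (iii).
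\end{proof}

When $m\neq1$, it is convenient to put $d=c/(m-1)$ and $G=E+d$. By~\eqref{eq:shift}, the first integral $G$ satisfies
\begin{equation}\label{eq:G}
G(x+T,v)=m\,G(x,v).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
If $M$ and $V$ are periodic, then the system is EL, hence not SEL, and neither (a) nor (b) holds. Otherwise it is not EL, by Theorem~\ref{thm:2}. In view of Remark~\ref{rem:def} and Lemma~\ref{lem:energy}, it suffices to do two things. Under (a) or (b), we exhibit a nonconstant periodic first integral that is even in $v$. In the remaining case, we show that every periodic first integral is constant.

\smallskip
{\bf Case 1:} (a) holds. Here $E(x+T,v)=E(x,v)+1/f_0$, so we may take $H=\sin(2\pi f_0E)$. For this function,
\[
H_v/v=\pi\zeta^2\cos\big(\pi\zeta^2v^2/2+2\pi f_0V\big).
\]
Expand the cosine and use $\zeta\int_0^v\cos(\pi\zeta^2w^2/2)\,dw=\mathbf C(\zeta v)$, together with the analogous identity for $\mathbf S$. Both are valid for complex $\zeta$. The real function~\eqref{eq:LfromH} then becomes~\eqref{eq:fresnel}.

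\smallskip
{\bf Case 2:} (b) holds and $\kappa\Psi_1\geq0$ everywhere. By~\eqref{eq:G}, we have $(m-1)G(x,0)=V(x+T)-V(x)$. Since $1-m$ has the sign of $\kappa$,
\[
G(x,v)\geq G(x,0)=\frac1{1-m}\int_x^{x+T}\Psi_1(y)M(y)\,dy>0.
\]
Take $H=\sin(2\pi\log G/\log m)$. It is periodic by~\eqref{eq:G}, and it is nonconstant because $G(0,v)\to\infty$ as $v\to\infty$.

\smallskip
{\bf Case 3:} (b) holds and $\Psi_1$ takes both signs. Choose $a<b<a+T$ with $\Psi_1(a)>0>\Psi_1(b)$. Then $V'(a)<0<V'(b)$, so $h_0=\min_{[a,b]}V$ is smaller than both $V(a)$ and $V(b)$. Fix $h_1$ with $h_0<h_1<\min\{V(a),V(b)\}$, and a smooth function $F$ with $F(h_0)=1$ and $F=0$ on $[h_1,\infty)$. Since $E\geq V$, the first integral $F\circ E$ vanishes for all $x$ near $a$ or $b$ and all $v$. Let $H=F\circ E$ for $x\in[a,b]$ and $H=0$ for $x\in[b,a+T]$, and extend periodically. Then $H$ is a first integral, is even in $v$, and takes the values $0$ and $1$.

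\smallskip
{\bf Case 4:} $\kappa\neq0$ and $\kappa\Psi_1\leq0$ everywhere. Suppose first that $\kappa<0$, so that $m>1$ and $V$ is nonincreasing. Let $H$ be a periodic first integral, let $v_0\neq0$, and put $h=E(x_0,v_0)$. Then $V<h$ on $[x_0,\infty)$. For all integers $n\geq x_0/T$, Lemma~\ref{lem:arc} and~\eqref{eq:G} give
\[
H(x_0,v_0)=H\big(0,\pm u_h(nT)\big),\qquad \tfrac12u_h(nT)^2=m^{-n}(h+d)-d,
\]
where $\pm$ is the sign of $v_0$. Letting $n\to\infty$, we find $d\leq0$ and $H(x_0,v_0)=H(0,\pm\sqrt{-2d})$. So $H$ is constant on each of the half-planes $v>0$ and $v<0$, and hence everywhere, by continuity. If $\kappa>0$, then $m<1$ and $V$ is nondecreasing, and the same argument applies on $(-\infty,x_0]$ with $n\to-\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Under (ii), the system is SEL and the Lagrangian~\eqref{eq:fresnel} has $L_{vv}=2\pi f_0M\cos(2\pi f_0E)$, so (i) holds.

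For the converse, suppose $m\neq1$. Let $L$ be any Lagrangian, $H$ its energy, and $g(h)=H(0,\sqrt{2h})$. By Lemma~\ref{lem:arc}, $H=g\circ E$ for $x\in[0,T]$ and all large $v$. Comparing $x=0$ with $x=T$ gives $g(h)=g(mh+c)$ for large $h$. Thus $t\mapsto g(e^t-d)$ has period $|\log m|$ for large $t$. Its derivative is then bounded for large $t$, which means that $g'(h)=O(1/h)$. Consequently
\[
L_{vv}=H_v/v=M\,g'(E)=O(v^{-2})\qquad\text{as }v\to+\infty,
\]
uniformly for $x\in[0,T]$. Replacing $\sqrt{2h}$ by $-\sqrt{2h}$ gives the same bound as $v\to-\infty$. Hence (i) forces $m=1$, and then $c\neq0$ because the system is not EL.
\end{proof}

\begin{remark}\label{rem:gap}
The necessity proofs in~\cite{MMC} write the energy as $F\circ E$ on the whole plane, with $F$ smooth. For Part~3, they then pass to the limit in $F$ along iterates of $h\mapsto mh+c$, or of its inverse, which converge to $-d$. Both steps can fail. In Case~2, the point $-d$ lies outside the range of $E$, and $F$ has no limit there. Also, the level sets of $E$ may be disconnected, so the energy need not be a function of $E$, even for a nondegenerate Lagrangian (Example~\ref{ex:wells}). Lemma~\ref{lem:arc} avoids this difficulty by comparing values only along a single arc.
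\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}
The particle~\eqref{eq:particle} has $\kappa=2\pi$ and $\Psi_1=\gamma$, so it is never EL. By Theorem~\ref{thm:3}, it is SEL for $\gamma>0$, and it has no nontrivial Lagrangian for $\gamma\leq0$. The two systems found to be neither EL nor SEL in~\cite[Section~7]{MMC} satisfy $\kappa\Psi_1<0$ everywhere, so those conclusions stand.
\end{example}

\begin{example}
Consider $\ddot s=-\sin s+\lambda\dot s^2$ on $[\R]_{2\pi}$. It is mechanical for $\lambda=0$. For $\lambda\neq0$, its virtual mass $e^{-2\lambda x}$ is not periodic, but $\Psi_1$ takes both signs, so the system is SEL.
\end{example}

\begin{example}\label{ex:wells}
Consider $\ddot s=-\sin 2s$ on $[\R]_{2\pi}$, for which $E=\frac12v^2+\sin^2x$. The construction of Case~3, with $a=-\pi/4$ and $b=\pi/4$, gives a first integral $H$ with compact support on the cylinder, such that $H(0,0)=1$ and $H(\pi,0)=0$. By Lemma~\ref{lem:energy}, $E+\varepsilon H$ is the energy of a Lagrangian with $L_{vv}=1+\varepsilon H_v/v$, and this is positive for small $\varepsilon>0$. That energy takes different values at $(0,0)$ and $(\pi,0)$, although $E$ vanishes at both points.
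\end{example}

\end{document}
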